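# Unique flow reversal and monotone separation for a pulse of wall injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localized pulse of fluid, log-concave in time, is injected through the wall of a half-space. Kang and Min proved that in the resulting Stokes flow the outward wall shear changes sign exactly once, and that far from the source the separation time increases with distance. We strengthen this theorem in three ways. In dimensions 2 and 3 the outward velocity changes sign exactly once at every point beyond the source, at every height; this is false in high dimensions. In dimension 2 the separation time increases along the whole wall beyond the source; this is false in every higher dimension. Finally, unique separation in the far field holds for strong Navier–Stokes solutions at every Reynolds number.

## 1. Introduction

Let $n\ge2$ and write $x=(x',z)\in\mathbb R^{n-1}\times(0,\infty)$. We study

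$$
\partial_tu-\Delta u+\mathsf R\,u\cdot\nabla u+\nabla P=0,\quad \operatorname{div}u=0,\quad u|_{z=0}=\psi(x')\phi(t)e_n,\quad u|_{t=0}=0. \tag{1}
$$

The Reynolds number $\mathsf R\ge0$ can equally be read as the amplitude of the data. Let $w$ be the decaying Stokes solution ($\mathsf R=0$). We assume throughout:

- **(S)** $\psi\in C_c^{2,\alpha}(\mathbb R^{n-1})$ is nonnegative, nonzero, and supported in the closed unit ball.
- **(T)** $\phi\in C^1([0,\infty))$ is positive and log-concave on $(0,1)$, and vanishes at $0$ and on $[1,\infty)$.

Extend $\phi$ by zero, and let $t_1$ be its last maximum point. Put

$$D^{1/2}\chi(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\chi(t)-\chi(t-s)}{s^{3/2}}\,ds .$$

Then $D^{1/2}\phi$ has a unique positive zero $t_\infty\in(t_1,1)$, by Lemma 1 below.

We work in the quarter-space $\Omega=\{x_1>1,\ z\ge0\}$. Rotations give the corresponding statements for every tangential direction. Set

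$$W=w_1/z\quad(z>0),\qquad W|_{z=0}=\tau:=\partial_zw_1|_{z=0}.$$

A function of time *reverses once at $t^*$* if it is positive for $0<t<t^*$ and negative for $t>t^*$. When $\tau(x',\cdot)$ does so, $t^*$ is the unique separation time at $x'$.

### Previous results

Kang and Min [KM, Theorem 1.6] assume (S), (T), $\phi\in C^{1,\beta}$ and strict unimodality. They prove that $\tau(x',\cdot)$ reverses once, at a time in $(t_1,t_\infty)$, whenever $x_1>1$. If moreover $\beta>1/2$ and $\phi$ is strictly log-concave, they show that this time increases along the $x_1$-axis for sufficiently large $x_1$, and they find its asymptotics. They leave interior flow reversal for these data open.

Chang, Kang and Min [CKM] prove the existence of interior reversal far from the source, for profiles that end like $(1-t)^a$. They locate the reversal heights up to constants, but do not count reversals.

Chang and Kang [CK] prove separation and monotonicity at distant wall points for the Stokes flow. For Navier–Stokes flow they prove existence of separation in a bounded range $c_*<|x'|<c_{**}$, when the amplitude is small depending on $c_{**}$.

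### New results

Let $\Omega_2=\Omega$ and $\Omega_3=\Omega$. For $n\ge4$ let $\Omega_n=\{x\in\Omega: z\le c_n\operatorname{dist}(x',\operatorname{supp}\psi)\}$, where $c_n>0$ is a constant depending only on $n$, chosen in Section 3.

**Theorem A (one reversal at every point).**

(a) For every $x\in\Omega_n$, the function $W(x,\cdot)$ reverses once on $(0,\infty)$, at a time $t^*(x)\in(t_1,\,1+\frac29z^2)$. The function $t^*$ is continuous up to the wall. If $z>0$, then $\partial_tw_1(x,t^*(x))<0$.

(b) There is $n_0$ such that, for $n\ge n_0$ and all $\psi,\phi$, there are points of $\Omega$ at which $w_1$ changes sign at least three times.

Thus for $n=2,3$ the region of reversed flow in $\Omega$ never recedes, and it eventually reaches every point. The case $z=0$ of (a) is the uniqueness theorem of [KM].

**Theorem B (motion of the separation point).** Write $t^*(x')=t^*(x',0)$.

(a) If $n=2$, then $t^*$ is strictly increasing on all of $(1,\infty)$.

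(b) If $n\ge3$, then $t^*$ is strictly increasing in $x_1$ in the region $x_1>1$, $(x_1-1)^2(x_1+1)\ge(n+2)|x'|$. This region contains the points $re_1$ with $r\ge1+\sqrt{n+2}$.

(c) If $n\ge3$, then for every $\phi$ there is $\psi$ for which $r\mapsto t^*(re_1)$ is not monotone on $(1,\infty)$.

Let $Q_T=\mathbb R^n_+\times(0,T)$. A *strong solution* of (1) on $[0,T]$ is a solution with $u-w\in W^{2,1}_2(Q_T)\cap L^\infty(Q_T)$, whose pressure gradient differs from that of $w$ by an element of $L^2(Q_T)$. At $z=0$, the quotient $u_1/z$ means $\partial_zu_1$.

**Theorem C (Navier–Stokes).** Assume also $\phi\in C^{1,1}(\mathbb R)$. Fix $\delta,\varepsilon\in(0,\frac12)$ and $T\ge1$, and let $\mathcal C_\delta=\{x_1\ge1+\delta|x'|,\ 0\le z\le1/\delta\}$.

(a) Let $\mathsf R>0$ be arbitrary and let $u$ be a strong solution on $[0,T]$. For all $x\in\mathcal C_\delta$ with $|x'|$ large, $u_1/z$ reverses once on $(0,T]$. Its zero $t^*_{\mathsf R}(x)$ is simple, and
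$$|t^*_{\mathsf R}(x)-t^*(x)|\le C|x'|^{\varepsilon-1}.$$
In particular the separation time on the wall tends to $t_\infty$, whatever $\mathsf R$ is.

(b) If $n=2$, a strong solution exists for all $\mathsf R$ and $T$.

(c) If $T\ge1+\delta^{-2}$ and $\mathsf R$ is small, a strong solution exists in every dimension, and (a) holds on all of $\mathcal C_\delta\cap\Omega_n$ with error $C\mathsf R|x'|^{\varepsilon-1}$.

We do not determine the least $n_0$ in Theorem A or the best region in Theorem B(b). For $n\ge3$ and large $\mathsf R$, Theorem C(a) is conditional on the existence of the strong solution.

## 2. Preliminaries

We use two elementary facts from total positivity [Ka].

- **(P1)** If $\xi\le0$ to the left of $s_0$, $\xi\ge0$ to the right, and $m$ is nondecreasing, then $\int m\xi\ge m(s_0)\int\xi$.
- **(P2)** Let $k(h,s)\ge0$, with $\partial_h\log k$ nondecreasing in $s$. If $m$ is monotone, its mean under the weight $k(h,s)\,ds$ is monotone in $h$ in the same direction. Indeed, the derivative of the mean is the covariance of $m$ and $\partial_h\log k$.

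The next lemma is the variation-diminishing property of log-concave functions, used similarly in [KM].

**Lemma 1.** (i) Let $G\in L^1(0,\infty)$ be positive on $(0,s_*)$ and negative on $(s_*,\infty)$. Let $s_*,c_0\ge0$ and $c_0+s_*>0$. Then $F=c_0\phi+G*\phi$ reverses once, at a time less than $1+s_*$, and $F'<0$ there.

(ii) If $-Cs^{-3/2}\le g(s)<0$, then $F(t)=-\int_0^\infty g(s)[\phi(t)-\phi(t-s)]\,ds$ reverses once, at a time in $(t_1,1)$. If $\phi\in C^{1,1}(\mathbb R)$, then $F'<0$ there.

*Proof.* (i) Clearly $F>0$ on $(0,s_*]$ and $F<0$ on $[1+s_*,\infty)$. If $c_0>0$, then $F\ge\phi(t)(c_0-\int_0^t|G|)>0$ for small $t$.

For $s_*<t<1+s_*$, put $\ell=(\phi'/\phi)(t-s_*)$ and $\omega=\phi'-\ell\phi$. Then $\omega\ge0$ before $t-s_*$ and $\omega\le0$ after it. Also $\omega>0$ near $0^+$, since $\phi'/\phi\to\infty$ there. Hence
$$F'(t)-\ell F(t)=c_0\omega(t)+\int_0^\infty G(s)\omega(t-s)\,ds<0 .$$
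So $F'<0$ at every zero.

(ii) We have $F>0$ on $(0,t_1]$ and $F<0$ on $[1,\infty)$. For $0<t<t'<1$, log-concavity gives $\phi(t-s)/\phi(t)\le\phi(t'-s)/\phi(t')$, strictly if $t<s<t'$. So $F/\phi$ is strictly decreasing on $(0,1)$. If $\phi\in C^{1,1}(\mathbb R)$, then $F'-\ell F=\int g(s)\omega(t-s)\,ds<0$, with $s_*=0$ above. ∎

### A one-dimensional representation

Let $\Gamma(h,t)=(4\pi t)^{-1/2}e^{-h^2/4t}$, with primes denoting $h$-derivatives. Put $\eta_h(t)=-2\Gamma'(h,t)$. This is a probability density in $t$ with Laplace transform $e^{-h\sqrt\lambda}$, so $\eta_h*\eta_\zeta=\eta_{h+\zeta}$.

Fix $x'$ with $x_1>1$. For $y'\in\operatorname{supp}\psi$ write $a=x_1-y_1>0$ and $p=|x'-y'|^2$. Define

$$H(S)=-\partial_1e^{S\Delta'}\psi(x')=\frac1{2S(4\pi S)^{(n-1)/2}}\int a\,e^{-p/4S}\psi\,dy', \tag{2}$$

$$V(h,t)=2\int_0^\infty\Gamma(h,\sigma)H(t+\sigma)\,d\sigma,\qquad f=-\partial_hV=\int_0^\infty\eta_h(\sigma)H(t+\sigma)\,d\sigma .$$

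These functions are positive for $t>0$, and $f(0,t)=H(t)$. Integration by parts in $\sigma$ gives $\partial_tV=-\partial_h^2V$. By scaling and dominated convergence,

$$V(h,t)=c\int a\,p^{-n/2}\,\mathcal V\big(h/\sqrt p,\ t/p\big)\,\psi\,dy'. \tag{3}$$

Here $\mathcal V$ depends only on $n$, is bounded and continuous on $[0,\infty)^2$, and satisfies $\mathcal V(h,0)=(1+h^2)^{-n/2}$.

Let $\Gamma_n$ be the heat kernel of $\mathbb R^n$ and $N$ the fundamental solution of $\Delta$. Golovkin's formula (see [KLLT], [KM]) says that $w_1$ is the convolution in $(x',t)$ of $\psi\phi$ with

$$2\delta_0(t)\,\partial_1N(x)+4\,\partial_z\int_{\mathbb R^{n-1}\times(0,z)}\partial_{y_n}\Gamma_n(y,t)\,\partial_1N(x-y)\,dy .$$

Since $\partial_1N=-\int_0^\infty\partial_1\Gamma_n(\cdot,\sigma)\,d\sigma$, we have $2\partial_1N(\cdot,h)*e^{t\Delta'}\psi=V(h,t)$. Therefore

$$w_1(x,t)=V(z,0)\,\phi(t)+(G*\phi)(t), \tag{4}$$

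$$G(t)=2\int_0^z\Gamma''(\zeta,t)V(z-\zeta,t)\,d\zeta=-\eta_z(t)V(0,t)+\int_0^z\eta_\zeta(t)f(z-\zeta,t)\,d\zeta. \tag{5}$$

By the semigroup property of $\eta$, the kernel $G$ is integrable and $\int_0^\infty G=zf(z,0)-V(z,0)$. Put

$$g(s)=\frac{G(s)}z=2\int_0^1\Gamma''(\vartheta z,s)\,V((1-\vartheta)z,s)\,d\vartheta,\qquad K(s)=f(z,0)-\int_s^\infty g .$$

Then

$$W=\phi(t)f(z,0)-\int_0^\infty g(s)[\phi(t)-\phi(t-s)]\,ds=\int_0^t\phi'(t-s)K(s)\,ds. \tag{6}$$

By (3), $|g(s)|\le CV(0,0)s^{-3/2}$. So $W$ is continuous up to $z=0$, and (6) holds there with

$$f(0,0)=0,\qquad g(s)=-\frac{V(0,s)}{2\sqrt\pi\,s^{3/2}}<0. \tag{7}$$

## 3. Proof of Theorem A

The kernel $G$ is a superposition over source points, and having a single sign change is not preserved by superposition. We therefore prove linear inequalities for $G$ and $\dot G=\partial_tG$ whose coefficients do not depend on the source.

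**Proposition 2.** Let $x\in\Omega_n$ and $z>0$. There is $s_*\in[0,\frac29z^2)$ such that $G>0$ on $(0,s_*)$ and $G<0$ on $(s_*,\infty)$.

*Proof.* Put $Z=z/\sqrt{2t}$. It suffices to show that $G<0$ when $Z\le\frac32$, and that $\dot G<0$ at every zero of $G$.

Differentiating (5) in $t$ gives
$$\dot G=2\int_0^z\big[\Gamma^{(4)}(\zeta)V(z-\zeta)-\Gamma''(\zeta)V_{hh}(z-\zeta)\big]d\zeta .$$
The integrand is the $\zeta$-derivative of $\Gamma'''(\zeta)V(z-\zeta)-\Gamma''(\zeta)f(z-\zeta)$, so the integral can be evaluated exactly.

Parabolic scaling preserves the form (2) of $H$, so we may take $t=\frac12$ and $z=Z$. Let $\gamma(\zeta)=e^{-\zeta^2/2}$, and suppress $t$. Dropping a common positive factor,

$$G=\int_0^Z\gamma''(\zeta)V(Z-\zeta)\,d\zeta=-Z\gamma(Z)V(0)+\int_0^Z\zeta\gamma(\zeta)f(Z-\zeta)\,d\zeta, \tag{8}$$

$$\dot G=(3-Z^2)Z\gamma(Z)V(0)-\gamma''(Z)f(0)-f(Z). \tag{9}$$

Since $\gamma''=(\zeta^2-1)\gamma$, in every dimension $G<0$ for $Z\le1$ and $\dot G<0$ for $Z\ge\sqrt3$.

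Suppose $n\ge4$ and $1\le Z\le\sqrt3$. If $c_n$ is small, (3) shows that $V$ is uniformly close to a positive constant on $[0,Z]$, in relative terms. As $\int_0^Z\gamma''=-Z\gamma(Z)$ is negative and bounded away from zero, $G<0$. This settles the case $n\ge4$.

Now let $n\le3$, and put $\nu=(1+2\sigma)^{-1}$. By (2),

$$H(\tfrac12+\sigma)=\nu^2\Lambda(\nu),\qquad \Lambda(\nu)=c\,\nu^{(n-3)/2}\int a\,e^{-p\nu/2}\psi\,dy' .$$

The function $\Lambda$ is positive, decreasing and convex. This is the only place where $n\le3$ is used.

Let $M_j(h)=\int_0^\infty k^je^{-k^2/2-kh}dk$. Each $M_j$ is log-convex, and $M_{j+1}+hM_j=jM_{j-1}$. We have
$$\nu^2=\tfrac12\int_0^\infty k^3e^{-k^2/2-\sigma k^2}dk,\qquad \nu^3=\tfrac18\int_0^\infty k^5e^{-k^2/2-\sigma k^2}dk .$$
Hence the choice $\Lambda=1$ produces $V_0=\frac12M_2$ and $f_0=\frac12M_3$. The choice $\Lambda=1-\nu$ produces $f_1=\frac18(4M_3-M_5)=\frac18hM_4$.

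**Step 1: $G<0$ for $1<Z\le\frac32$.** Since $\Lambda(\nu)$ increases with $\sigma$, (P2) shows that $V/V_0$ is nondecreasing. Thus
$$\frac fV\le\frac{M_3}{M_2}\le\frac{M_3(0)}{M_2(0)}=\sqrt{8/\pi}<\frac85 .$$
So $e^{-8\zeta/5}V(Z-\zeta)$ decreases in $\zeta$. By (8) and (P1), it suffices to show that
$$\int_0^Z(\zeta^2-1)e^{-(\zeta-8/5)^2/2}d\zeta<0 .$$

The part over $[1,Z]$ is at most $\int_1^{3/2}(\zeta^2-1)\,d\zeta=\frac7{24}<0.292$. Under the density $\frac32(1-\zeta^2)$ on $[0,1]$, the mean of $(\zeta-\frac85)^2$ is $\frac{39}{25}$. By Jensen's inequality, the part over $[0,1]$ is at most $-\frac23e^{-39/50}<-0.305$.

**Step 2: $\dot G+(3-Z^2)G<0$ for $\frac32\le Z\le\sqrt3$.** By (8) and (9), this quantity equals

$$\mathcal L(f):=(3-Z^2)\int_0^Z\zeta\gamma(\zeta)f(Z-\zeta)\,d\zeta-\gamma''(Z)f(0)-f(Z).$$

Write $\Lambda(\nu)=\Lambda(1)+(1-\nu)\Lambda_1(\nu)$. By convexity, $\Lambda_1\ge0$ is nonincreasing in $\nu$. Accordingly $f=\Lambda(1)f_0+\tilde f$, where $\tilde f\ge0$, $\tilde f(0)=0$, and $\tilde f/f_1$ is nondecreasing by (P2). Therefore

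$$\mathcal L(f)\le\Lambda(1)\,\mathcal L(f_0)+\frac{\tilde f(Z)}{f_1(Z)}\,\mathcal L(f_1).$$

It remains to check two explicit functions.

*The function $f_0$.* It is positive and convex, so $f_0(Z-\zeta)\le\frac\zeta Zf_0(0)+f_0(Z)$. Insert this in $\mathcal L$. The coefficient of $f_0(Z)$ is at most $\frac34-1<0$. Since $\zeta\gamma\le e^{-1/2}$ and $\gamma''$ increases on $[0,\sqrt3]$, the coefficient of $f_0(0)$ is at most

$$\tfrac12e^{-1/2}Z(3-Z^2)-\gamma''(Z)\le\tfrac9{16}e^{-1/2}-\tfrac54e^{-9/8}<0.35-0.40<0 .$$

*The function $f_1$.* Let $m=M_5/M_4$. From $M_5^2\le M_4M_6$ and $M_6=5M_4-hM_5$ we get $m(m+h)\le5$. Put $h=Z-\zeta$ and $y=2/(\zeta+\frac9{10})$. Using $1/y\ge2-y$,

$$(\zeta+y)(\zeta+y+h)\ge\Big(\frac2y-\frac9{10}+y\Big)\Big(y+\frac32\Big)=\frac3y+0.65+0.6y+y^2\ge5.21+(y-1.2)^2>5 .$$

So $m(Z-\zeta)\le\zeta+y$. Integrating in $\zeta$ gives $\gamma(\zeta)M_4(Z-\zeta)\le(1+\frac{10}9\zeta)^2M_4(Z)$. Hence

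$$1+\frac{\mathcal L(f_1)}{f_1(Z)}\le(3-Z^2)\int_0^Z\zeta\Big(1-\frac\zeta Z\Big)\Big(1+\frac{10}9\zeta\Big)^2d\zeta=(3-Z^2)\Big(\frac{Z^2}6+\frac{5Z^3}{27}+\frac{5Z^4}{81}\Big).$$

The right side decreases for $Z^2\ge2$, and it equals $\frac{63}{64}$ at $Z=\frac32$. So $\mathcal L(f_1)<0$. ∎

**Proof of Theorem A(a).** For $z>0$, apply Lemma 1(i) to (4), using Proposition 2. For $z=0$, apply Lemma 1(ii) to (6) and (7).

Next, $K$ increases on $(0,s_*)$ and then decreases strictly to $f(z,0)\ge0$. Also $K(0^+)=V(z,0)/z$. (For $z=0$, read $s_*=0$ and $K(0^+)=+\infty$.) By (6),

$$W(x,t)\ge\min\{V(z,0)/z,\ K(1)\}\,\phi(t)>0\qquad(0<t\le t_1). \tag{10}$$

So $t^*>t_1$. Continuity of $t^*$ follows from continuity of $W$ and the strict signs on both sides of $t^*$. ∎

**Proof of Theorem A(b).** Take $z=1$. By (5),
$$G(t)=4\int_t^\infty J(t,S)H(S)\,dS,\qquad J(t,S)=\int_0^1\Gamma''(1-h,t)\,\Gamma(h,S-t)\,dh .$$
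The function $J(t,\cdot)$ is bounded and continuous on $(t,\infty)$. As $S-t\to0$, locally uniformly in $t>0$,
$$J(t,S)=\tfrac12\Gamma''(1,t)-\Gamma'''(1,t)\sqrt{(S-t)/\pi}+O(S-t).$$

Since $\Gamma''(1,\frac12)=0<\Gamma'''(1,\frac12)$, there is $t_a<\frac12$ with $J(t_a,\frac12)<0$. Choose $S_0\in(t_a,\frac12)$ with $J(t_a,S_0)<0$. Since $\Gamma''(1,S_0)>0$, there is $t_b\in(t_a,S_0)$ with $J(t_b,S_0)>0$.

Consider a unit point source at the origin, and $x'=\rho e_1$ with $\rho^2=2(n+1)S_0$. Then $H(S)$ is proportional to $(S^{-1}e^{-S_0/S})^{(n+1)/2}$. After normalization, this converges weakly to the point mass at $S_0$ as $n\to\infty$. So for $n\ge n_0$ the corresponding kernel $G^0$ satisfies $G^0(t_a)<0<G^0(t_b)$.

For general data, scaling in (2), (4) and (5) gives
$$L^{n+1}w_1(L\rho e_1,L,L^2t)\to\|\psi\|_1\|\phi\|_1\,G^0(t)\qquad(L\to\infty).$$
For large $L$, therefore, $w_1(L\rho e_1,L,\cdot)$ is negative at $L^2t_a$ and positive at $L^2t_b$. It is positive for small times by (4). It is negative for times at least $1+L^2/2$, because $G<0$ when $Z\le1$. ∎

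## 4. The wall shear and Theorem B(b), (c)

At $z=0$, (7) and Fubini's theorem give $K(s)=\frac1\pi\int_s^\infty H(S)\frac{\sqrt{S-s}}{S\sqrt s}\,dS$. Substituting $S=s/\vartheta$ recovers the wall formula of [KM]:

$$\tau(x',t)=C_n\int a\,\kappa(p)\,\psi\,dy',\qquad \kappa(p)=\int_0^t\frac{\phi'(t-s)}{s^{(n+1)/2}}\int_0^1e^{-p\vartheta/4s}\vartheta^{\frac n2-1}\sqrt{1-\vartheta}\,d\vartheta\,ds, \tag{11}$$

with $C_n>0$. Fix $t\in(t_1,1)$ and put $s_1=t-t_1$. Then $\phi'(t-s)<0$ for $s<s_1$, and $\phi'(t-s)\ge0$ for $s>s_1$.

**Lemma 3.** If $t\ge t_\infty$, then $\kappa<0$. If $t<t_\infty$, then $\kappa(p)=(p-p_*)\tilde\kappa(p)$, where $p_*>0$ and $\tilde\kappa$ is positive and completely monotone. In that case

$$\frac{\kappa'(p)}{\kappa(p)}>\frac1{2(p-p_*)}-\frac{n+1}{2p}\qquad(p>p_*). \tag{12}$$

*Proof.* The substitutions $\vartheta=4s\lambda$ and $\vartheta=q/p$ in (11) give

$$\kappa(p)=2^n\int_0^\infty e^{-p\lambda}\lambda^{\frac n2-1}A(\lambda)\,d\lambda,\qquad A(\lambda)=\int_0^t\frac{\phi'(t-s)}{\sqrt s}(1-4\lambda s)_+^{1/2}ds, \tag{13}$$

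$$F(p):=p^{\frac{n+1}2}\kappa(p)=\int_0^p\sqrt{p-q}\,\xi(q)\,dq,\qquad \xi(q)=q^{\frac n2-1}\int_0^t\frac{\phi'(t-s)}{s^{(n+1)/2}}e^{-q/4s}ds. \tag{14}$$

By the sign pattern of $\phi'(t-s)$, the quotient $A(\lambda)/\sqrt{1-4\lambda s_1}$ is strictly decreasing for $\lambda<1/(4s_1)$, and $A<0$ for $\lambda\ge1/(4s_1)$. Also $A(0)=\sqrt\pi D^{1/2}\phi(t)$. This proves the first assertion.

Let $t<t_\infty$. Then $A$ changes sign once, from $+$ to $-$, and $\kappa>0$ for large $p$. Likewise $e^{q/4s_1}q^{1-n/2}\xi(q)$ increases strictly from $-\infty$ to $+\infty$. So $\xi$ changes sign once, from $-$ to $+$, at some $q_0$. Hence $\kappa$ has a zero $p_*>q_0$.

Integrating (13) by parts gives $\kappa(p)=2^n(p-p_*)\int_0^\infty e^{-(p-p_*)\lambda}B(\lambda)\,d\lambda$, where
$$B(\lambda)=\int_0^\lambda e^{-p_*l}l^{\frac n2-1}A(l)\,dl=-\int_\lambda^\infty e^{-p_*l}l^{\frac n2-1}A(l)\,dl>0 .$$
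The second expression for $B$ gives convergence for all $p>0$. This is the stated factorization.

Finally, for $p>p_*$,
$$2(p-p_*)F'(p)-F(p)=\int_0^p\frac{q-p_*}{\sqrt{p-q}}\,\xi(q)\,dq .$$
The part over $q>p_*$ is positive. On $q<p_*$, the integrand is $\sqrt{p_*-q}\,\xi(q)$ times the increasing function $-\sqrt{(p_*-q)/(p-q)}$. That part is nonnegative by (P1), since $F(p_*)=0$. This proves (12). ∎

In particular $t^*(x')\in(t_1,t_\infty)$. Suppose that

$$\partial_1\tau(x',t^*(x'))>0 \tag{15}$$

on an interval parallel to $e_1$. Then $t^*(x'+he_1)>t^*(x')$ for small $h>0$, at each point of the interval. Being continuous, $t^*$ is strictly increasing there. So monotonicity reduces to (15).

**Proof of Theorem B(b).** The region meets each line parallel to $e_1$ in a half-line. Take $x'$ in the region and $t=t^*(x')$. The function $\beta=-\tilde\kappa'/\tilde\kappa$ is nonnegative and nonincreasing. We have

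$$\partial_1\tau=C_n\int D\,a\kappa\,\psi\,dy',\qquad D=\frac1a+2a\frac{\kappa'}\kappa=\frac1a+\frac{2a}{p-p_*}-2a\beta(p).$$

The positive and negative parts of $a\kappa\psi$ have equal, nonzero mass. So it suffices to show that $D_+>D_-$ for any two source points with $p_-<p_*<p_+$. Since $\beta(p_-)\ge\beta(p_+)$,

$$D_+-D_-\ge\frac{2a_+}{p_+-p_*}+\frac{2a_-}{p_*-p_-}-(a_+-a_-)\Big(\frac1{a_+a_-}+2\beta(p_+)\Big).$$

This is positive if $a_+\le a_-$. Otherwise use (12) in the form $2\beta(p_+)<\frac1{p_+-p_*}+\frac{n+1}{p_+}$. Together with $p_+\ge a_+a_-$ and $p_+-p_-\le4|x'|$, it gives

$$D_+-D_->\frac{8a_-}{p_+-p_-}-(n+2)\Big(\frac1{a_-}-\frac1{a_+}\Big)\ge\frac{2(x_1-1)}{|x'|}-\frac{2(n+2)}{x_1^2-1}\ge0 .\qquad∎$$

**Proof of Theorem B(c).** At $t=t_1$ we have $\kappa(1)>0$. So we can fix $t\in(t_1,t_\infty)$ with $p_*<1$. As $\lambda\to\infty$, $A(\lambda)\sim\frac\pi4\phi'(t)\lambda^{-1/2}$. By (13), $\kappa'/\kappa=O(1/p)$ as $p\to0$.

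Let $x'=(1+\epsilon)e_1$. Place point sources at $y'_+=0$ and $y'_-=(1-\epsilon)e_1+\sqrt\epsilon\,e_2$, both in the open unit ball. Then $a_-=2\epsilon$ and $p_-=\epsilon+4\epsilon^2$. As $\epsilon\to0$, we get $p_-<p_*<p_+$ and
$$D_-=\frac1{2\epsilon}+O(1),\qquad D_+=O(1).$$

Fix a small $\epsilon$, and choose positive masses so that $\tau(x',t)=0$. Then $\partial_1\tau(x',t)<0$. So there are $1<r<r'$ with $\tau(re_1,t)>0>\tau(r'e_1,t)$. These inequalities persist when the masses are replaced by narrow smooth bumps. They give $t^*(re_1)>t>t^*(r'e_1)$, while $t^*$ is eventually increasing by (b). ∎

## 5. Global monotonicity in the plane

Let $n=2$ and $t\in(t_1,t_\infty)$. Put $\rho_*=\sqrt{p_*}$ and
$$\Xi(y)=(\eta_y*\phi')(t)=\frac{y\,\xi(y^2)}{2\sqrt\pi}.$$
It changes sign once, from $-$ to $+$, at $y_0=\sqrt{q_0}$.

Let $\mathsf c$ be a random variable with density $\frac4\pi\sqrt{1-c^2}$ on $(0,1)$. Its first four moments are $\frac4{3\pi},\frac14,\frac8{15\pi},\frac18$. By (11) and (14), $\tau(x_1,t)$ is a positive multiple of $\int\theta(x_1-y_1)\psi(y_1)\,dy_1$, where

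$$\theta(\rho)=\frac{\rho\,\kappa(\rho^2)}{4\sqrt\pi}=\int_0^\rho k(\rho,y)\,\Xi(y)\,dy=\frac\pi4\,\mathbb E\,\Xi(\rho\mathsf c),\qquad k(\rho,y)=\frac{\sqrt{\rho^2-y^2}}{\rho^2}.$$

**Lemma 4.** (i) $e^{y/(2y_0)}\Xi(y)$ is nondecreasing on $(0,y_0)$. (ii) $\rho_*\ge2y_0$.

*Proof.* We may assume that $\phi$ is smooth on $\mathbb R$. Indeed, convolve $\phi$ with a smooth log-concave mollifier supported in $[0,\epsilon]$. The result is log-concave, and the slightly longer support plays no role. It still satisfies $\phi'(t)<0<D^{1/2}\phi(t)$ for small $\epsilon$. As $\epsilon\to0$, the functions $\Xi$ converge boundedly and locally uniformly in $y>0$. So $y_0$ and $\rho_*$ converge, and both claims pass to the limit.

For times $r\le t$, let $U(y,r)=(\eta_y*\phi)(r)$ and $\Xi(y,r)=U_r=U_{yy}$. These solve the heat equation and are smooth up to $y=0$.

For a Lipschitz function $\chi$ vanishing at negative times, Laplace transforms give $\eta_y*\chi=2\Gamma(y,\cdot)*D^{1/2}\chi$. Hence:

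$$\text{if }D^{1/2}\chi\ge0\text{ on }(0,r),\text{ then }(\eta_y*\chi)(r)\text{ is completely monotone in }y^2. \tag{16}$$

This applies to $\chi=\phi$, since $r<t_\infty$. It also applies to the negative part $\chi=(\phi')_-=m\phi$. Indeed, $m=(\phi'/\phi)_-$ is nonnegative and nondecreasing, so $D^{1/2}(m\phi)\ge mD^{1/2}\phi$.

(i) Fix $r\in(t_1,t]$, suppress it from the notation, and let $y_r$ be the zero of $\Xi(\cdot,r)$. Write $U=\mathsf F(y^2)$, with $\mathsf F$ completely monotone. At $y_r$ we have $\mathsf F'+2y_r^2\mathsf F''=0$. Combined with $\mathsf F'^2\le\mathsf F\mathsf F''$, this gives $y_r|U_y(y_r)|\le U(y_r)$. Since $U$ is concave on $[0,y_r]$, it follows that $U(0)\le2U(y_r)$.

Let $\lambda=-\phi'(r)/\phi(r)>0$. By log-concavity, $\omega=\phi'+\lambda\phi$ is nonnegative up to time $r$, and $\omega(r)=0$. So $\Pi=\Xi+\lambda U=\eta_y*\omega$ vanishes at $y=0$, and $\Pi(y)/y$ is nonincreasing. Using $U_y\le0$,

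$$\Xi_y(0)\ge\Pi_y(0)\ge\frac{\Pi(y_r)}{y_r}=\frac{\lambda U(y_r)}{y_r}\ge\frac{\lambda U(0)}{2y_r}=\frac{|\Xi(0)|}{2y_r}. \tag{17}$$

By Lemma 1(i) with $G(s)=\partial_s\eta_y(s)$ and $c_0=0$, each $\Xi(y,\cdot)$ reverses once. Thus $y_r\le y_0$.

Let $E$ be the closure of $\{(y,r):y\ge0,\ r\le t,\ \Xi<0\}$, a compact set. The function $\mathcal N=\Xi_y+\Xi/(2y_0)$ solves the heat equation. Where $\Xi=0$ on $E$, we have $\mathcal N=\Xi_y\ge0$, because $\Xi\ge0$ to the right. Where $y=0$ and $\Xi<0$, we have $\mathcal N\ge0$ by (17). Every other point of $E$ has a backward neighbourhood in $E$, so $e^{-r}\mathcal N$ cannot have a negative minimum there. Hence $\mathcal N\ge0$ on $E$, which gives (i).

(ii) Write $\Xi=X^+-X^-$, with $X^\pm(y)=(\eta_y*(\phi')_\pm)(t)$. We have
$$\mathbb E\,\eta_{2y_0\mathsf c}(s)=\eta_{y_0}(s)\,\Phi\Big(\frac{y_0^2}{4s}\Big),\qquad \Phi(l)=\mathbb E\big[2\mathsf c\,e^{(1-4\mathsf c^2)l}\big].$$
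The function $\Phi$ is convex, and $\Phi(0)=\frac8{3\pi}<1$. Put $l_1=y_0^2/(4s_1)$ and $\bar\Phi=\max\{1,\Phi(l_1)\}$.

The function $X^+$ involves only $s\ge s_1$, and $\Phi\le\bar\Phi$ on $[0,l_1]$. So $\mathbb EX^+(2y_0\mathsf c)\le\bar\Phi X^+(y_0)$.

We claim that $\mathbb EX^-(2y_0\mathsf c)\ge\bar\Phi X^-(y_0)$. If $\bar\Phi>1$, this holds because $X^-$ involves only $s\le s_1$, and $\Phi\ge\Phi(l_1)$ on $[l_1,\infty)$ by convexity. If $\bar\Phi=1$, it is Jensen's inequality: $X^-$ is convex in $y^2$ by (16), and $\mathbb E(2y_0\mathsf c)^2=y_0^2$.

Since $X^+(y_0)=X^-(y_0)$, we obtain $\theta(2y_0)\le0$. This is (ii). ∎

**Proof of Theorem B(a).** We show that

$$\theta'(\rho)+\frac7{20\rho_*}\,\theta(\rho)>0\qquad(\rho>0,\ \rho\ne\rho_*). \tag{18}$$

The coefficient does not depend on $\rho$. Integrating against $\psi$ therefore gives $\partial_1\tau+\frac7{20\rho_*}\tau>0$ for all $x_1>1$, and (15) follows.

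*The case $\rho>\rho_*$.* Here $\theta>0$. With $\varrho=\rho/\rho_*$, inequality (12) gives
$$-\rho_*\frac{\theta'}\theta<\frac{\varrho^2-2}{\varrho(\varrho^2-1)}<\frac7{20}.$$
For the last inequality, put $\varrho=2+s$ with $s>-1$. Then
$$7\varrho(\varrho^2-1)-20(\varrho^2-2)=2-3s+22s^2+7s^3\ge2-3s+15s^2>0.$$

*The case $\rho<\rho_*$.* Here $\theta<0$. Let $\theta_\pm=\int k\,\Xi_\pm\,dy$, where $\Xi_\pm$ are the positive and negative parts of $\Xi$. The function $\partial_\rho\log k$ increases in $y$, and $\Xi_+$ is supported to the right of $\Xi_-$. Thus $\theta_+'\ge(\theta_-'/\theta_-)\theta_+$, and so
$$\theta'\ge(-\theta_-'/\theta_-)\,|\theta|.$$

By Lemma 4, $e^{y/\rho_*}\Xi_-(y)$ is nonincreasing. Apply (P2) with the weight $k\,e^{-y/\rho_*}$. It shows that $\theta_-/\Theta$ is nonincreasing, where $\Theta(\rho)=\mathbb E\,e^{-\rho\mathsf c/\rho_*}$. As $\Theta$ is log-convex,
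$$-\frac{\theta_-'}{\theta_-}(\rho)\ge-\frac{\Theta'}\Theta(\rho)\ge-\frac{\Theta'}\Theta(\rho_*)=\frac1{\rho_*}\,\frac{\mathbb E\,\mathsf ce^{-\mathsf c}}{\mathbb E\,e^{-\mathsf c}} .$$

The Taylor polynomials of $e^{-c}$ of degrees 3 and 4 give
$$\mathbb E\,\mathsf ce^{-\mathsf c}\ge\frac8{5\pi}-\frac{13}{48}>0.238,\qquad \mathbb E\,e^{-\mathsf c}\le\frac{217}{192}-\frac{64}{45\pi}<0.678 .$$
Since $0.238/0.678>7/20$, (18) follows. ∎

## 6. Proof of Theorem C

The net influx makes $W$ of size $|x'|^{1-n}$. We show that the nonlinear correction and its time derivative are $O(|x'|^{\varepsilon-n})$, for any $\mathsf R$.

### Weighted estimates

Let $L^q_b$ have the norm $\|\langle x\rangle^b\,\cdot\,\|_{L^q(\mathbb R^n_+)}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\|v\|_{X_b(t)}$ be the sum of the $L^q(0,t;L^q_b)$ norms of $v,\nabla v,\nabla^2v$ and $\partial_tv$.

For $0\le b<n-n/q$, the weight $\langle x\rangle^{bq}$ is a Muckenhoupt $A_q$ weight. By Fröhlich's theorems [F1, F2], the Helmholtz projection is then bounded on $L^q_b$, and the Stokes operator generates a bounded analytic semigroup with maximal regularity. So the Stokes problem with force $\mathcal F$ and zero initial and boundary data has a solution with

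$$\|v\|_{X_b(t)}\le C\|\mathcal F\|_{L^q(0,t;L^q_b)}\qquad(0<t\le T). \tag{19}$$

By interpolation and Gronwall's inequality, this remains true if we add linear terms of order at most one with bounded coefficients.

For $q>n+2$, apply the parabolic Sobolev embedding [LSU, Ch. II, Lemma 3.3] to $\langle x\rangle^bv$, extended by zero to negative times. It shows that $v$ and $\nabla v$ are continuous, with

$$\langle x\rangle^b(|v|+|\nabla v|)(x,t)\le C\|v\|_{X_b(t)}. \tag{20}$$

Fix $q>\max\{n+2,2n/\varepsilon\}$, and put $b_0=n-1-\varepsilon/2$ and $b_1=n-\varepsilon$. Both exponents are admissible. Moreover $b_1\le2b_0$, $\langle x\rangle^{1-n}\in L^q_{b_0}$ and $L^q_{b_1}\subset L^2$. Put $\bar\phi(t)=\max_{[0,t]}\phi$.

*The Stokes flow.* Let $\Psi$ be the Poisson extension of $\psi$. Then $w^0=\Psi e_n-z\nabla\Psi$ is a steady Stokes flow with boundary value $\psi e_n$, and $|w^0|+|\nabla w^0|\le C\langle x\rangle^{1-n}$.

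By uniqueness of decaying solutions, $w-\phi w^0$ is the solution in (19) with force $-\phi'w^0$. Since $\phi'(0)=0$, its time derivative is the solution with force $-\phi''w^0$. So (19), (20) and Duhamel's formula give, on $[0,T]$,

$$|w|+|\nabla w|+|\nabla\partial_tw|\le C\langle x\rangle^{-b_0},\qquad \partial_tw\in L^q(0,T;L^q_{b_0}),\qquad \|w(t)\|_{L^q_{b_0}}\le C\bar\phi(t). \tag{21}$$

In particular $\|w\cdot\nabla w\,(t)\|_{L^q_{b_1}}\le C\bar\phi(t)$.

*The correction.* The difference $v=u-w$ has zero initial and boundary data, and it solves

$$\partial_tv-\Delta v+\nabla\tilde P+\mathsf R\,(u\cdot\nabla v+v\cdot\nabla w)=-\mathsf R\,w\cdot\nabla w. \tag{22}$$

Regard (22) as a linear equation with the bounded coefficients $u$ and $\nabla w$. It has a solution in $X_{b_1}(T)\subset W^{2,1}_2(Q_T)$, and this solution equals $v$ by the energy estimate. Hence $\|v\|_{X_{b_1}(t)}\le C\mathsf R\,\bar\phi(t)$.

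Extend all fields by zero to $t<0$. The difference quotient $v^h=(v-v(\cdot-h))/h$ solves the Stokes system with added terms and force
$$\mathsf R\big(u\cdot\nabla v^h+v^h\cdot\nabla u(\cdot-h)\big),\qquad -\mathsf R\big(u\cdot\nabla w^h+w^h\cdot\nabla u(\cdot-h)\big),$$
respectively. By (20), (21) and $b_1\le2b_0$, the coefficients are bounded and the force is bounded in $L^q(0,T;L^q_{b_1})$, uniformly in $h$. So $\|\partial_tv\|_{X_{b_1}(T)}\le C\mathsf R$.

Since $v$ vanishes on the wall, (20) yields

$$|v_1/z|\le C\mathsf R\,\bar\phi(t)\,|x'|^{\varepsilon-n},\qquad |\partial_t(v_1/z)|\le C\mathsf R\,|x'|^{\varepsilon-n}. \tag{23}$$

The constant $C$ is uniform when $\mathsf R$ and $\|u\|_\infty$ stay bounded.

### Existence

For small $\mathsf R$, (19)–(21) and the contraction principle give a solution $v$ in the unit ball of $X_{b_1}(T)$. It is a strong solution.

Now let $n=2$ and let $\mathsf R$ be arbitrary. Equation (22) is the two-dimensional Navier–Stokes system with an $L^2$ force and linear terms with bounded coefficients. The classical energy and $H^1$ estimates give a global solution $v\in W^{2,1}_2(Q_T)$. Then $v\in L^{12}(Q_T)$ and $\nabla v\in L^4(Q_T)$, so $u\cdot\nabla u\in L^3(Q_T)$. By (19) with $q=3$ and $b=0$, we get $v\in W^{2,1}_3(Q_T)\subset L^\infty(Q_T)$. This proves (b).

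### Stability of the reversal

Compactify $\mathcal C_\delta\cap\Omega_n$ to a set $\mathcal X$ by adding the points $(x',z)=(\infty,z)$, $0\le z\le1/\delta$. Let $Y=W/V(0,0)$. By (3), $V(0,0)\ge c|x'|^{1-n}$ on $\mathcal C_\delta$.

As $|x'|\to\infty$, (3) also gives $f(z,0)/V(0,0)\to0$, and $V(h,s)/V(0,0)\to1$ boundedly and locally uniformly. Apply dominated convergence in the first formula of (6), for $\phi$ and for $\phi'$. It shows that $Y$ and $\partial_tY$ extend continuously to $\mathcal X\times[0,\infty)$, with

$$Y(\infty,z,t)=\frac1{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-z^2/4s}[\phi(t)-\phi(t-s)]\,ds .$$

By Theorem A and Lemma 1(ii), at every point of $\mathcal X$ the function $Y$ reverses once, with negative slope. Its zero $t^*$ is continuous on $\mathcal X$. It satisfies $t^*(\infty,z)<1$ and $t^*(\infty,0)=t_\infty$. Compactness and (10) give $c>0$ such that, on $\mathcal X$,

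- $Y\ge c\,\phi(t)$ for $0<t\le t_1$;
- $|Y|\ge c|t-t^*|$ for $t_1\le t\le T$;
- $\partial_tY\le-c$ whenever $t_1\le t\le T$ and $|Y|\le c$.

Let $\tilde Y=u_1/(zV(0,0))$ and $e=C\mathsf R|x'|^{\varepsilon-1}$. By (23), for a suitable $C$,
$$|\tilde Y-Y|+|\partial_t(\tilde Y-Y)|\le e\ \text{ on }[0,T],\qquad |\tilde Y-Y|\le e\,\phi(t)\ \text{ on }(0,t_1].$$

In (a), $e$ is small because $|x'|$ is large. In (c), it is small because $\mathsf R$ is small. In both cases $Y(x,T)$ is negative and bounded away from zero on the set considered.

For small $e$, therefore, $\tilde Y>0$ on $(0,t_1]$ and $\tilde Y(T)<0$. At any zero of $\tilde Y$ we have $|Y|\le e<c$, so $\partial_t\tilde Y\le-c+e<0$. The zero is thus unique and simple, and it lies within $e/c$ of $t^*$. This proves (a) and (c). ∎
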